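\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcl}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Schemes of order one for pathwise equations]{Monotone schemes of order one for pathwise Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit monotone three-point scheme for $du=H(u_x)\circ dW$ whose error is $O(h|\log h|^5)$ for Brownian and H\"older continuous paths. The initial datum is Lipschitz, and the Hamiltonian may be nonconvex, with finitely many inflection points. Arbitrary smooth Hamiltonians admit every order below one. Order one is optimal, and improves the order $1/3$ obtained by Seeger for Brownian motion. For $C^{1,1}$ Hamiltonians of this type and compactly supported data, the same rate holds uniformly over bounded sets of continuous paths.

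These results fail in higher dimensions. There, the best order that a monotone scheme can guarantee for Brownian motion is $1/2$, and it is attained on a nearest-neighbor stencil.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the accuracy with which monotone schemes on a grid of size $h$ can approximate the pathwise viscosity solution of
\begin{equation}\label{E:eq}
du=\sum_{i=1}^m H^i(Du)\circ dW^i\quad\text{in }\RR^d\times(0,T],\qquad u(\cdot,0)=u_0.
\end{equation}
Throughout, $W$ is continuous with $W(0)=0$, each $H^i$ is a difference of convex functions, and $u_0$ is $L$-Lipschitz.

Seeger \cite{S} proved that finite difference schemes, run along a regularization of $W$, converge at the rate $h^{\alpha/(1+\alpha)}$ for $\alpha$-H\"older paths, and almost surely at the rate $h^{1/3}|\log h|^{1/3}$ for Brownian motion. We show that when $d=m=1$, which is the setting of \cite[Theorems 1.3 and 1.4]{S}, a different scheme on the same stencil has order one, however rough the path is. We also determine the optimal order for $d\ge2$.

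\subsection{The main results}
Let $d=m=1$ for now, and assume that
\begin{equation}\label{A:H}
\left\{\begin{aligned}
&\text{$H$ is Lipschitz on $[-L,L]$, and there are $-L=z_0<\dots<z_k=L$}\\
&\text{such that $H$ is convex or concave on each $[z_{r-1},z_r]$.}
\end{aligned}\right.
\end{equation}
Only the values of $H$ on $[-L,L]$ matter. After subtracting $H(-L)W(t)$ from $u$, we may therefore suppose that
\begin{equation}\label{E:mu}
H(p)=\int_{[-L,L]}(p-\theta)_+\,\varsigma(\theta)\,\mu(d\theta)\quad\text{for all }p\in\RR,
\end{equation}
where $\mu$ is a positive measure of mass $M>0$, and $\varsigma=\pm1$ is constant on each $(z_{r-1},z_r)$. The mass can be increased at will by adding an atom at $L$.

Let $\Theta(\xi):=\inf\{\theta:\mu([-L,\theta])>M\xi\}$, and set
\[
\delta:=h/M,\qquad \theta_j:=\Theta(j\sqrt2 \bmod 1),\qquad \varsigma_j:=\varsigma(\theta_j)\qquad(j\in\ZZ).
\]
The scheme is built from the monotone operators
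\[
T^+_\theta v(x):=\max\{v(x),\,v(x+h)-h\theta\},\qquad T^-_\theta v(x):=\min\{v(x),\,v(x-h)+h\theta\}.
\]
Put $t_0:=0$, let $t_{n+1}$ be the first time after $t_n$ at which $|W-W(t_n)|=\delta$, and let $t_N$ be the last such time in $[0,T]$. The function $u_h$ starts from $u_0$, is constant in time between the $t_n$, and satisfies
\begin{equation}\label{E:scheme}
u_h(\cdot,t_{n+1}):=\begin{cases}
T^{\varsigma_j}_{\theta_j}u_h(\cdot,t_n)&\text{if $W$ has moved from $j\delta$ to $(j+1)\delta$,}\\[1mm]
T^{-\varsigma_j}_{\theta_j}u_h(\cdot,t_n)&\text{if $W$ has moved from $(j+1)\delta$ to $j\delta$.}
\end{cases}
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{A:H}. There exists $C$, depending only on $L$ and $M$, such that, for every continuous path and every $h>0$,
\[
\sup_{\RR\times[0,T]}|u_h-u|\le Ck^2\,h\log^5(N+2).
\]
\end{theorem}

The power of $h$ is optimal for any method that starts from the grid values of $u_0$, since $\pm L\dist(\cdot,h\ZZ)$ have the same samples. The path enters only through the logarithm of the number of steps. For localized data even this dependence can be removed.

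\begin{theorem}\label{T:uniform}
Assume \eqref{A:H}, that $H\in C^{1,1}([-L,L])$, and that $u_0'$ vanishes outside an interval of length $R$. For $h\le1/2$, let $\hat u_h$ be given by \eqref{E:scheme} for the piecewise linear interpolant of $H$ on $2^{\lceil\log_2(1/h)\rceil}$ equal cells, with the same $M$. Then, for every continuous path,
\[
\sup_{\RR\times[0,T]}|\hat u_h-u|\le Ch|\log h|^5,
\]
where $C$ depends only on $H$, $L$, $M$, $R$ and a bound for $\|W\|_\infty$.
\end{theorem}

\begin{theorem}\label{T:BM}
Assume \eqref{A:H}. If $W$ is H\"older continuous, the error of $u_h$ is $O(h|\log h|^5)$. If $W$ is a Brownian motion, then, with probability one and with $C=C(L,M)$,
\[
\limsup_{h\to0}\ \sup_{\RR\times[0,T]}\frac{|u_h-u|}{h|\log h|^5}\le Ck^2.
\]
If \eqref{A:H} is replaced by $H\in C^\infty$, and $\sigma>0$, then in both cases the scheme for a suitable polynomial approximation of $H$ has error $O(h^{1-\sigma})$.
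\end{theorem}

For Brownian motion, an accuracy $\epsilon$ thus costs $\epsilon^{-3}$ updates per unit length, up to logarithms. The estimates of \cite{S} give $\epsilon^{-7}$.

We now allow any $d$ and $m$. A \emph{monotone scheme} consists of times $0=t_0\le\dots\le t_{N+1}=T$ and order-preserving maps $S_1,\dots,S_N$ on the $L$-Lipschitz functions on $h\ZZ^d$ that commute with constants and grid translations. These objects may depend in any way on $H$, $W$ and $h$, but not on $u_0$. The \emph{error} of the scheme is the supremum of $|S_n\cdots S_1u_0(x)-u(x,t)|$ over $u_0$, $n$, $x\in h\ZZ^d$ and $t\in[t_n,t_{n+1}]$.

Let $\mcl N(\delta)$ be the largest number of non-overlapping intervals over which $W$ has an increment of size at least $\delta$, and set
\[
r_W(h):=\inf\{\delta\ge h:h^2\mcl N(\delta)\le\delta^2\}.
\]

\begin{theorem}\label{T:multi}
\textup{(a)} If $H\in C^{1,1}(\RR^d;\RR^m)$, there is a monotone scheme with error at most $C(H,L)\,r_W(h)$ in which each $S_n$ is a product of explicit monotone maps with stencil $\{-h,0,h\}^d$.

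\textup{(b)} If $d\ge2$, $m=1$, $L=2$ and $H(p)=p_1p_2$, then the error of every monotone scheme is at least $c\,r_W(h)-h$, where $c>0$ is universal.
\end{theorem}

For Brownian motion, $r_W(h)$ is almost surely of order $h^{1/2}$. Hence Theorems \ref{T:main} and \ref{T:BM} have no analogue for $d\ge2$. We do not claim that the power of the logarithm is sharp. We leave open whether the order $1/2$ can be improved when $d=1$ and $m\ge2$, and we do not treat second-order equations.

\subsection{Background}
Pathwise solutions of \eqref{E:eq} are due to Lions and Souganidis; see \cite{LS,Sou}. For smooth paths, the classical rate for monotone schemes is $h^{1/2}$ \cite{CL}. For rough paths and general $H$, we know of no published improvement of \cite{S}.

For a convex Hamiltonian, nested oscillations of a scalar path cancel. This was shown by Gassiat, Gess, Lions and Souganidis \cite{GGLS}, and for conservation laws by Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS}, who used it to nearly recover the classical rate at a fixed time. Section \ref{S:pathwise} uses a version of this cancellation that is local in the slope variable.

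A single step of \eqref{E:scheme} is not consistent with the equation. Consistency is recovered by equidistribution, as in Liu's version \cite{Liu} of Glimm's scheme \cite{Gl}. Here the sample is indexed by the value of the path rather than by time, so a path that retraces itself meets the same operators again. For the derivative $u_x$, each step is a transport-collapse step in the sense of Brenier \cite{Br}. We also borrow polygonal solutions from front tracking \cite{Da}, and the least action principle from the theory of sandpiles \cite{FLP}.

\subsection{Organization of the paper}
Section \ref{S:prelim} contains preliminaries. The core of the paper is a comparison between two schemes. Section \ref{S:coupling} couples them so that both solutions are polygons with the same sequence of slopes. Section \ref{S:barrier} constructs a barrier, and Section \ref{S:pathwise} shows that it bounds the difference between the polygons. The rates are derived in Section \ref{S:rates}, and Theorem \ref{T:multi} is proved in Section \ref{S:multi}.

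\section{Pathwise solutions and consistency}\label{S:prelim}

We use the following facts from \cite{LS,Sou}; see also the appendix of \cite{LSS}. For $W\in C^1$, the pathwise solution is the classical viscosity solution. Let $H^i=H^i_1-H^i_2$ with $H^i_1,H^i_2$ convex. If $u$ and $\bar u$ have the same datum and are driven by $W$ and $\bar W$, then
\begin{equation}\label{E:stability}
\|u-\bar u\|_\infty\le C_L\sum_{i=1}^m\|W^i-\bar W^i\|_\infty\max_{|p|\le L}\big(|H^i_1(p)|+|H^i_2(p)|\big).
\end{equation}

The operators $T^\pm_\theta$ commute with constants and translations, and are nonexpansive in the supremum norm. They send $px$ to $px\pm h(p-\theta)_+$. Call $j=W(t_n)/\delta$ the \emph{level} of the scheme. At level $j$, the datum $px$ has become $px+G_j(p)$, where
\begin{equation}\label{E:G}
G_0:=0,\qquad G_{j+1}(p)-G_j(p):=h\varsigma_j(p-\theta_j)_+\quad(j\in\ZZ).
\end{equation}

\begin{lemma}\label{L:disc}
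The left derivatives satisfy $|G_j'-j\delta H'|\le Ckh\log(|j|+2)$ on $\RR$, with $C$ universal.
\end{lemma}

\begin{proof}
The function $\xi\mapsto\varsigma(\Theta(\xi))\mathbf 1_{\Theta(\xi)<p}$ is bounded by $1$, is constant on each of at most $2k+2$ intervals covering $[0,1)$, and has integral $H'(p)/M$. Among $J$ consecutive multiples of $\sqrt2$ modulo $1$, the number in an interval $I$ is $J|I|+O(\log(J+2))$; see \cite[Chapter 2, Theorem 3.4]{KN}. The claim follows from $\delta=h/M$.
\end{proof}

\begin{lemma}\label{L:conv}
If $W\in C^1$ and $u_0$ is bounded, then $u_h\to u$ locally uniformly as $h\to0$.
\end{lemma}

\begin{proof}
Let $S$ be the product of the steps made in a time interval $(t,t+\sqrt h]$. There are $O(h^{-1/2})$ of them. So they change $u_h$ by $O(\sqrt h)$, and $S\phi(x)$ involves $\phi$ only within a distance $O(\sqrt h)$ of $x$. Comparing a smooth $\phi$ with its tangent line at $x$ and using Lemma \ref{L:disc}, we get
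\[
S\phi(x)=\phi(x)+\big(W(t+\sqrt h)-W(t)\big)H(\phi'(x))+O(h|\log h|).
\]
The operators $S$ thus form a monotone and consistent scheme with time step $\sqrt h$. It is stable, since $|u_h|\le\|u_0\|_\infty+|G_j(0)|$ at level $j$. Such schemes converge by the theorem of Barles and Souganidis \cite{BS}.
\end{proof}

\section{A coupling of two schemes}\label{S:coupling}

In Sections \ref{S:coupling}--\ref{S:pathwise}, all slopes are integers between $0$ and $K$, where $K\ge2$, and $Z\subset\{0,\dots,K\}$ is a fixed nonempty set.

A \emph{table} is a sequence $(\theta_j,\varsigma_j)_{j\in\ZZ}$ in $\{0,\dots,K\}\times\{\pm1\}$ such that $\varsigma_j=\varsigma_{j'}$ whenever the closed interval between $\theta_j$ and $\theta_{j'}$ misses $Z$. A table and a mesh $h$ define functions $G_j$ by \eqref{E:G}. They also define a scheme by \eqref{E:scheme}, along any nearest-neighbor walk of the level starting from $0$. By the condition on the signs,
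\begin{equation}\label{E:order}
\text{if $(\alpha,\beta)\cap Z=\emptyset$, then the $G_{j+1}-G_j$ are all convex or all concave on $[\alpha,\beta]$.}
\end{equation}

\begin{theorem}\label{T:two}
Consider two tables, with meshes $h$ and $\tilde h$. Let $v_0$ be continuous and piecewise linear, with slopes in $\{0,\dots,K\}$ and corners in $h\ZZ\cap\tilde h\ZZ$, and let $n\ge K$ bound the total variation of $v_0'$. Run both schemes from $v_0$, interlacing their steps in any order.

Suppose that $D\ge\max(h,\tilde h)$ and that $G_j-\tilde G_{\tilde\jmath}$ is $D$-Lipschitz on $[0,K]$ for every pair of levels $(j,\tilde\jmath)$ that occurs. Then the two solutions satisfy, after each step and with $C$ universal,
\[
|v(0)-\tilde v(0)|\le CDK\big(|Z|\log n+\log^4n\big).
\]
\end{theorem}

The bound does not involve the number of steps. The proof is completed in Section \ref{S:pathwise}.

\subsection{Chains and configurations}
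A \emph{chain} is a sequence $p_0,\dots,p_r$ in $\{0,\dots,K\}$ with $|p_i-p_{i-1}|=1$. We call the indices \emph{facets} and the pairs $(i-1,i)$ \emph{edges}. Each edge is ascending or descending. A \emph{run} is a maximal sequence of consecutive edges with the same direction, together with their facets. A facet $0<i<r$ is \emph{rising} if both of its edges ascend, and \emph{falling} if both descend. Otherwise it is a \emph{tip}, that is, a peak or a trough of the sequence.

A \emph{configuration} assigns a value $c_i\in h\ZZ$ to each facet. The lines $p_{i-1}x+c_{i-1}$ and $p_ix+c_i$ meet at the \emph{breakpoint} $x_i:=-(c_i-c_{i-1})/(p_i-p_{i-1})$. The \emph{length} of the facet $0<i<r$ is
\[
l_i:=x_{i+1}-x_i=\begin{cases}
\pm(2c_i-c_{i-1}-c_{i+1})&\text{if $i$ is rising $(+)$ or falling $(-)$,}\\
\pm(c_{i+1}-c_{i-1})&\text{if $i$ is a peak $(+)$ or a trough $(-)$.}
\end{cases}
\]
Set
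\[
U[c](x):=p_0x+c_0+\sum_{i=1}^r(p_i-p_{i-1})(x-x_i)_+.
\]
We call $c$ \emph{admissible} if all lengths are nonnegative. In that case $U[c]=p_ix+c_i$ on $[x_i,x_{i+1}]$, where $x_0=-\infty$ and $x_{r+1}=\infty$. For admissible configurations on the same chain,
\begin{equation}\label{E:compare}
U[c]-U[c']\le\max_i(c_i-c_i').
\end{equation}
Indeed, $c^\lambda:=c'+\lambda(c-c')$ has nonnegative lengths for $\lambda\in[0,1]$. So the continuous function $\lambda\mapsto U[c^\lambda](x)$ is piecewise of the form $p_ix+c_i^\lambda$.

To \emph{topple} a rising facet of negative length is to add $h$ to its value. To topple a falling facet of negative length is to subtract $h$. No other facets are ever toppled.

\begin{lemma}\label{L:step}
Let $c$ be admissible, with all tips of positive length. After $\pm h(p_i-\theta)_+$ is added to every $c_i$, finitely many topplings produce an admissible $c'$ with $U[c']=T^\pm_\theta U[c]$ on $h\ZZ$.
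\end{lemma}

\begin{proof}
Consider the sign $+$. The breakpoints of the edges lying above $\theta$ move by $-h$, and the others are fixed. Since the tips have positive length, the edges that shared a breakpoint $y$ all have the same direction. If they descend, their breakpoints remain in order. If they ascend, their breakpoints become $y,\dots,y,y-h,\dots,y-h$. A toppling exchanges two adjacent entries that are out of order, so topplings sort this list. The result $c'$ is admissible.

These exchanges do not alter the function $U[\cdot]$. Writing $U=U[c]$, the derivative of $U[c']$ is therefore $\min(U'(x),\theta)+(U'(x+h)-\theta)_+$. Comparing values near $-\infty$ gives
\[
U[c'](x)=U(x)+\int_x^{x+h}(U'-\theta)_+,
\]
which equals $T^+_\theta U(x)$ for $x\in h\ZZ$. For the sign $-$, the descending groups are sorted instead, and $U[c'](x)=U(x)-\int_{x-h}^x(U'-\theta)_+$.
\end{proof}

\subsection{Removing tips simultaneously}
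Now let $c$ and $\tilde c$ be configurations on the same chain, with meshes $h$ and $\tilde h$. The map
\begin{equation}\label{E:sym}
(p,c,\tilde c)\mapsto(K-p,-\tilde c,-c)
\end{equation}
exchanges rising with falling facets and peaks with troughs, and it preserves $c-\tilde c$.

The two neighbors of a tip have the same slope. Suppose that one of them carries both the maximum of their $c$-values and the minimum of their $\tilde c$-values. We may then \emph{delete} the tip: the three facets are replaced by one new facet, which has the slope and both values of that neighbor.

\begin{lemma}\label{L:clean}
From any admissible pair $(c,\tilde c)$, finitely many topplings and deletions lead to an admissible pair $(c',\tilde c')$ whose tips have positive length in both configurations, with $U[c']\ge U[c]$ and $U[\tilde c']\le U[\tilde c]$. Moreover,
\begin{equation}\label{E:star}
\left\{\begin{aligned}
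&\text{whenever $c$ is toppled at a rising facet, $\tilde l\ge0$ at all rising facets;}\\
&\text{whenever $\tilde c$ is toppled at a falling facet, $l\ge0$ at all falling facets.}
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A recursive procedure.} Let $i$ be a peak with $\tilde l_i=0$. To \emph{remove} it, repeat the following for as long as $l_i>0$.
\begin{itemize}
\item If $i-1$ is rising and its run begins at a trough $i'$ with $l_{i'}=0$, remove $i'$.
\item Otherwise, add $h$ to $c_{i-1}$. This moves $x_i$ to the right by $h$. If $i-1$ is a trough, $x_{i-1}$ moves in the same way. If $i-1$ is rising, $x_{i-1}$ moves to the left by $h$, and we restore the order by toppling rising facets to the left of $i-1$. This is possible because the run does not begin at a tip of length zero.
\end{itemize}
Once $l_i=0$, the two neighbors of $i$ carry the same values. We then delete $i$, which changes neither $U[c]$ nor $U[\tilde c]$. A trough with $l_i=0$ is removed by the same rule, transformed by \eqref{E:sym}.

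By induction on $i$, a removal terminates in an admissible pair and does not change the values at $i+1$ and beyond. In particular, since $i'\le i-2$, the facet $i$ is still a peak with $\tilde l_i=0$ after $i'$ has been removed. Values of $c$ only increase and values of $\tilde c$ only decrease. By \eqref{E:compare}, the same is true of $U[c]$ and $U[\tilde c]$.

\emph{Step 2: Reduction to topplings and deletions.} Call a tip \emph{pending} while it is being removed. Every pending tip $i$ satisfies $c_{i-1}\le c_{i+1}$ and $\tilde c_{i-1}\ge\tilde c_{i+1}$. Identify each pending tip with its two neighbors, and regard each resulting block $\{f,\dots,g\}$ as a single facet with the values of $g$.

In this reduced chain, a tip is deleted at the moment it becomes pending, and the additions of $h$ to $c_{i-1}$ are invisible. A rising facet toppled in Step 1 also has negative length in the reduced chain, because the $c$-value of its right neighbor can only be larger there. The same holds for $\tilde c$ by symmetry. So the reduced chain evolves by topplings and deletions, and it has the same initial and final states as in Step 1.

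When $c$ is toppled in Step 1, $\tilde c$ is admissible. A rising facet $\{f,\dots,g\}$ of the reduced chain then has $\tilde c$-length at least
\[
2\tilde c_g-\tilde c_{f-1}-\tilde c_{g+1}=(\tilde x_{g+1}-\tilde x_f)-(\tilde c_f-\tilde c_g).
\]
The first bracket is the total length of the facets $f,\dots,g$, and the second is the total length of the pending troughs among them. The difference is nonnegative. Together with the symmetric argument, this proves \eqref{E:star}.

\emph{Step 3: Conclusion.} Troughs with $\tilde l_i=0$ and peaks with $l_i=0$ reduce to the previous cases by reversing the chain and replacing $p$ with $K-p$. Every removal shortens the chain, so finitely many removals suffice.
\end{proof}

\section{The barrier}\label{S:barrier}

Let $\mcl C_0,\mcl C_1,\dots$ be chains, each equal to the preceding one or obtained from it by deleting a tip. Suppose that $\mcl C_0$ has at most $n$ edges, where $n\ge K$. If a facet of $\mcl C_t$ has just been created by a deletion, its \emph{parents} are the two neighbors of the deleted tip. Any other facet has itself, as a facet of $\mcl C_{t-1}$, for parent. For facets $a<i<b$ of one run, write
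\begin{equation}\label{E:pi}
\pi:=\frac{b-i}{b-a}\qquad\text{and}\qquad\gamma:=\frac{(i-a)(b-i)}{b-a}.
\end{equation}

\begin{lemma}\label{L:barrier}
There are functions $\Psi_t$ on the facets of $\mcl C_t$, with $K\le\Psi_t\le CK(|Z|\log n+\log^4n)$, such that the following hold.
\begin{enumerate}
\item[(a)] If $i'$ is a parent of $i$, then $\Psi_{t-1}(i')\le\Psi_t(i)$.
\item[(b)] If $a<i<b$ lie in one run of $\mcl C_t$, and $[a,b]$ contains an end of the run or a facet with slope in $Z$, then $\Psi_t(i)\ge\pi\Psi_t(a)+(1-\pi)\Psi_t(b)+\gamma$.
\item[(c)] If $a<i<b$ lie in one run of $\mcl C_t$, and $[a,b]$ contains a facet that has just been created, then $\Psi_t(i)\ge\pi\Psi_{t-1}(a')+(1-\pi)\Psi_{t-1}(b')+\gamma$ for all parents $a'$ of $a$ and $b'$ of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the facets of $\mcl C_0$ by $0,\dots,r$, and the edge $(e-1,e)$ by $e$. A deletion removes two consecutive edges of opposite directions. So the edges of $\mcl C_t$ form a decreasing family of sets $E_t$, and each facet of $\mcl C_t$ is an interval of labels. We construct a weighted distance from each label and then take a soft minimum.

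\emph{Step 1: The weights.} Put $\omega_s:=\sum_{q=1}^s1/q$ and $B:=2\omega_K$. For $1\le s\le\ell\le K$, define
\[
\phi(s,\ell):=\omega_s-\omega_{\ell-s}+B\omega_\ell\in[0,B^2],\qquad F(s,\ell):=\sum_{q=1}^s\phi(q,\ell).
\]
Since $\sum_{q\le s}(\ell+1-q)^{-1}\le s\omega_\ell/\ell\le sB/(\ell+1)$, we have
\begin{equation}\label{E:F}
0\le F(s,\ell+1)-F(s,\ell)\le B.
\end{equation}

Fix a label $\sigma$. For $e\in E_t$ with $e>\sigma$, let $\beta_t(e)$ be the first edge of $E_t$ after $e$ with the opposite direction, or $r+1$ if there is none. The \emph{rank} of $e$ is the least $q$ with $\lfloor e/2^q\rfloor=\lfloor\beta_t(e)/2^q\rfloor$. It lies between $1$ and $R_0:=\lceil\log_2(n+2)\rceil$. It is nondecreasing in $t$, and nonincreasing along a run.

The edges $e>\sigma$ of a given run and a given rank form a \emph{segment}, which has at most $K$ edges. If $e$ is the $s$th of the $\ell$ edges in its segment, give it the weight
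\[
3B^2(R_0+1-\operatorname{rank}e)+\phi(s,\ell).
\]
Treat the edges to the left of $\sigma$ in the same way, after reversing the labels. All weights lie between $1$ and $\Gamma:=4B^2R_0\le C\log^3n$. Let $d^\sigma_t(x)$ be the total weight of the edges of $E_t$ between the labels $\sigma$ and $x$. This function is constant on each facet of $\mcl C_t$.

\emph{Step 2: Monotonicity.} Call $e\in E_t$ \emph{promoted} if its rank is larger at $t$ than at $t-1$. We claim that
\begin{equation}\label{E:drop}
d^\sigma_t(x)\le d^\sigma_{t-1}(x)-\#\{\text{promoted edges between $\sigma$ and $x$}\}.
\end{equation}
Assume $x>\sigma$. A segment $S$ of rank $q$ at stage $t$ lies in the left half $J$ of the dyadic interval of length $2^q$ that contains $\beta_t$. An edge $e\in S$ is promoted exactly when $\beta_{t-1}(e)\in J$. If $e$ is not promoted, then all later edges of $S$ were already in the run of $e$, with rank $q$.

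Hence $S$ consists of some number $\nu\ge0$ of promoted edges, followed by $\ell\ge0$ edges from a single old segment $S'$. Runs never split, so different segments $S$ use different segments $S'$. If $s\ge1$ of the latter $\ell$ edges lie before $x$, then \eqref{E:F} gives
\[
F(\nu+s,\nu+\ell)\le F(s,\ell)+2B^2\nu.
\]
Since $F$ is nondecreasing in both arguments, $F(s,\ell)$ is at most the old sum of $\phi$ over the edges of $S'$ before $x$. If $s=0$, we simply use $\phi\le B^2$. In all, the sum of the $\phi$-terms increases by at most $2B^2$ for each promoted edge before $x$, while the sum of the rank terms decreases by at least $3B^2$ for each. This proves \eqref{E:drop}.

\emph{Step 3: Convexity.} Call a facet a \emph{cut} if it is an end of a segment. The ends of runs and the facet containing $\sigma$ are cuts. At a cut in the interior of a run, the second difference of $d^\sigma_t$ is at least $2B^2$. After the $s$th edge inside a segment, it equals $(s+1)^{-1}+(\ell-s)^{-1}$. So at every interior facet $q$ of a run it is at least $(1+\dist(q,\text{cuts}))^{-1}$.

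Let $a<i<b$ lie in one run. If some cut is within distance $b-a$ of $[a,b]$, then the second differences on $(a,b)$ are at least $1/(2(b-a))$. Hence
\begin{equation}\label{E:convex}
d^\sigma_t(i)\le\pi d^\sigma_t(a)+(1-\pi)d^\sigma_t(b)-\gamma/4.
\end{equation}
Without the last term, \eqref{E:convex} always holds.

In the situation of (c), we claim that
\begin{equation}\label{E:junction}
d^\sigma_t(i)\le\pi d^\sigma_{t-1}(a')+(1-\pi)d^\sigma_{t-1}(b')-\gamma/4.
\end{equation}
If there is a cut within distance $b-a$, this follows from \eqref{E:drop} and \eqref{E:convex}. Otherwise, a single segment $S$ extends more than $b-a$ edges beyond each end of $[a,b]$. By symmetry, let it lie to the right of $\sigma$. One of the two deleted edges has the direction opposite to that of $S$, and it lies between two edges of $S$. So all edges of $S$ to the left of the new facet are promoted. There are at least $b-a$ of them, and \eqref{E:drop} gives $d^\sigma_t(b)\le d^\sigma_{t-1}(b')-(b-a)$. Since $(1-\pi)(b-a)\ge\gamma$, convexity yields \eqref{E:junction}.

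\emph{Step 4: The soft minimum.} For $y\in\RR^{r+1}$, let $\Lambda(y):=\Gamma K\log\sum_\sigma e^{y_\sigma/(\Gamma K)}$. This function is nondecreasing and commutes with constants. Its second derivative in a direction $v$ is at most $\|v\|_\infty^2/(\Gamma K)$. Consequently, if $\|y-y'\|_\infty\le2\Gamma(b-a)$, then
\begin{equation}\label{E:soft}
\Lambda(\pi y+(1-\pi)y')\ge\pi\Lambda(y)+(1-\pi)\Lambda(y')-\frac{2\Gamma}K(i-a)(b-i).
\end{equation}
Let $\psi:\{0,\dots,K\}\to\RR$ vanish at both ends and have second differences $-2/\max(1,\dist(p,Z))$. Then $0\le\psi\le CK|Z|\log K$. Define
\[
\Psi_t(i):=K+4\Lambda\big((-d^\sigma_t(i))_\sigma\big)+\frac{8\Gamma}Kp_i(K-p_i)+\psi(p_i).
\]
Because $\min_\sigma d^\sigma_t(i)=0$, the value of $\Lambda$ here lies in $[0,\Gamma K\log(n+1)]$. This gives the stated bounds, and \eqref{E:drop} gives (a).

At most $b-a+2\le2(b-a)$ edges separate $a$ from $b$, or $a'$ from $b'$. So \eqref{E:soft} applies, and its error is cancelled by the quadratic term in $\Psi_t$. Now (c) follows from \eqref{E:junction}, and (b) follows from \eqref{E:convex} when $[a,b]$ contains an end of the run. When $[a,b]$ contains a slope in $Z$, the second differences of $\psi$ there are at most $-2/(b-a)$, and $\psi$ supplies the term $\gamma$.
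\end{proof}

\section{The pathwise estimate}\label{S:pathwise}

\begin{proof}[Proof of Theorem \ref{T:two}]
We may assume $v_0(0)=0$. List the slopes of $v_0$, inserting facets of length zero for the slopes skipped at each corner. This gives a chain with at most $n$ edges and an admissible pair $c=\tilde c$ whose tips have positive length.

For each step of either scheme, apply Lemma \ref{L:step} to the corresponding configuration, and then apply Lemma \ref{L:clean}. We call the addition in Lemma \ref{L:step} a \emph{level change}. Property \eqref{E:star} holds throughout, and both configurations are admissible just before each level change. By monotonicity, after each completed step,
\begin{equation}\label{E:sandwich}
v\le U[c]\ \text{ on }h\ZZ\qquad\text{and}\qquad\tilde v\ge U[\tilde c]\ \text{ on }\tilde h\ZZ.
\end{equation}

Number the level changes, topplings and deletions consecutively, and let stage $t$ be the state after $t$ of these moves. With $j(t)$ and $\tilde\jmath(t)$ the current levels, set
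\[
Y_t(i):=c_i-G_{j(t)}(p_i),\qquad\tilde Y_t(i):=\tilde c_i-\tilde G_{\tilde\jmath(t)}(p_i),\qquad\Delta_t:=Y_t-\tilde Y_t.
\]
We prove by induction on $t$ that
\begin{equation}\label{E:claim}
\Delta_t\le3D\,\Psi_t.
\end{equation}
Since $|G_j-\tilde G_{\tilde\jmath}|\le DK$, the upper bound for $v(0)-\tilde v(0)$ then follows from \eqref{E:compare} and \eqref{E:sandwich}. Exchanging the two schemes gives the lower bound.

We have $\Delta_0=0$. A level change does not affect $\Delta$, and a new facet inherits $\Delta$ from a parent. By Lemma \ref{L:barrier}(a), only two kinds of move need attention: a toppling of $c$ at a rising facet, and a toppling of $\tilde c$ at a falling facet. They are exchanged by \eqref{E:sym}, which preserves \eqref{E:order}. So let move $t$ topple $c$ at the rising facet $i$. Index the facets of its run by their slopes, and put $w:=j(t)$. By \eqref{E:star}, $\tilde c$ is concave on this run.

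If $i\in Z$, the toppling leaves $c_i\le\frac12(c_{i-1}+c_{i+1})+\frac h2$. Therefore
\[
\Delta_t(i)\le\tfrac12\big(\Delta_{t-1}(i-1)+\Delta_{t-1}(i+1)\big)+\tfrac32D,
\]
and Lemma \ref{L:barrier}(b), with $\gamma=1/2$, gives \eqref{E:claim}.

Now let $i\notin Z$. Let $\alpha<i<\beta$ be the nearest facets that are ends of the run or belong to $Z$. By \eqref{E:order}, after reversing the order of the levels if necessary,
\begin{equation}\label{E:order2}
G_{j'}-G_j\text{ is convex on $[\alpha,\beta]$ whenever }j\le j'.
\end{equation}

\emph{Step 1: Erasing the last excursion of the level.} Let $s<t$ be the last stage that immediately precedes a level change and has $j(s)\ge w$. If there is none, put $s:=0$ and call $w$ a \emph{record}. In both cases $j\le w$ at all stages in $(s,t]$.

For $\alpha<q<\beta$, let $\tau_q$ be the stage at which the facet $q$ was created if this lies in $(s,t]$, and let $\tau_q:=s$ otherwise. Put $\tau_\alpha=\tau_\beta:=t-1$. From stage $\tau_q$ on, an interior facet $q$ keeps its two edges and changes only by topplings. Hence $\tilde Y_t(q)\ge\tilde Y_{\tau_q}(q)$ on all of $[\alpha,\beta]$. Define
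\[
f(q):=Y_{\tau_q}(q)+G_w(q),\qquad f^*(q):=\min_{y\in h\ZZ}\Big\{yq+\max_{q'\in[\alpha,\beta]}\big(f(q')-yq'\big)\Big\}.
\]
Then $f^*$ is concave, takes values in $h\ZZ$, and satisfies $f^*\ge f$, with equality at $\alpha$ and $\beta$. We claim that
\begin{equation}\label{E:least}
Y_\nu(q)+G_w(q)\le f^*(q)\qquad\text{for }\alpha<q<\beta\text{ and }\tau_q\le\nu\le t.
\end{equation}

First note that the value of $Y$ at either endpoint of an ascending edge never decreases while that edge exists. Indeed, such an endpoint is never falling, and a deletion keeps the larger $c$-value.

Suppose that \eqref{E:least} fails for the first time through a toppling of $q$. Just before that move, $Y+G_w=f^*$ at $q$, because both sides lie in $h\ZZ$. At the two neighbors of $q$ we have $Y+G_w\le f^*$. Up to stage $\tau_{q\pm1}$ this follows from the monotonicity just noted, and afterwards from the minimality of the failure. Thus $Y+G_w$ is concave at $q$. By \eqref{E:order2}, so is $Y+G_j$ for the current level $j\le w$. Then $q$ has nonnegative length and cannot be toppled. This proves \eqref{E:least}.

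\emph{Step 2: A mean value inequality.} Since $i$ has been toppled after $\tau_i$, we have $f(i)<f^*(i)$. Let $a<i<b$ be the nearest points at which $f=f^*$.

On $[a,b]$, the slopes of $f^*$ take at most two adjacent values in $h\ZZ$. Otherwise there would be $y\in h\ZZ$ for which $f^*(q)-yq$ is maximal only inside $(a,b)$. This is impossible, because $f^*(q)-yq$ and $f(q)-yq$ have the same maximum. With the notation \eqref{E:pi}, it follows that
\[
Y_t(i)+G_w(i)\le f^*(i)\le\pi f(a)+(1-\pi)f(b)+h\gamma.
\]
Subtract the inequality $\tilde c_i\ge\pi\tilde c_a+(1-\pi)\tilde c_b$, and use $\tilde Y_t(q)\ge\tilde Y_{\tau_q}(q)$. The $D$-Lipschitz function $G_w-\tilde G_{\tilde\jmath(t)}$ differs from its chord at $i$ by at most $2D\gamma$. We obtain
\begin{equation}\label{E:mean}
\Delta_t(i)\le\pi\Delta_{\tau_a}(a)+(1-\pi)\Delta_{\tau_b}(b)+3D\gamma.
\end{equation}

\emph{Step 3: Comparison with the barrier.} If $a=\alpha$ or $b=\beta$, then \eqref{E:claim} follows from \eqref{E:mean}, the induction hypothesis, and Lemma \ref{L:barrier}(a) and (b). Otherwise, let $\tau:=\max_{q\in[a,b]}\tau_q$.

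Suppose that $\tau>s$. At stage $\tau$ the facets $a,\dots,b$ lie in one run, and one of them has just been created. There is a parent $a'$ of $a$ with $\Delta_{\tau_a}(a)\le3D\Psi_{\tau-1}(a')$. If $\tau_a<\tau$, it is $a$ itself. If $\tau_a=\tau$, it is the parent whose values $a$ inherited. The same holds for $b$. Lemma \ref{L:barrier}(c) and \eqref{E:mean} give $\Delta_t(i)\le3D\Psi_\tau(i)\le3D\Psi_t(i)$.

Suppose finally that $\tau=s$. If $w$ is a record, then $s=0$, and \eqref{E:mean} gives $\Delta_t(i)\le3DK\le3D\Psi_t(i)$. If $w$ is not a record, then $c$ was admissible at stage $s$ and $j(s)\ge w$. So $f$ is concave on $[a,b]$, by \eqref{E:order2}. Because $f\le f^*$ with equality at $a$ and $b$, the slopes of $f$ lie between the extreme slopes of $f^*$. Both functions then have nonincreasing slopes, drawn from the same two adjacent values and with the same sum. Hence $f=f^*$ on $[a,b]$, which contradicts $f(i)<f^*(i)$. This case does not occur, and the induction is complete.
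\end{proof}

\section{Convergence rates}\label{S:rates}

\subsection{A fixed continuous path}
Two reductions are used in both proofs below.

First, let $\bar W$ be a $C^1$ path that agrees with $W$ at the times $t_n$, is strictly monotone between them, and is constant after $t_N$. It produces the same scheme of mesh $h$, and $\|W-\bar W\|_\infty\le2\delta$. By \eqref{E:stability}, we may replace $W$ with $\bar W$ at a cost of $Ch$.

Second, by translation it suffices to estimate the error at $x=0$. Suppose that $u_0'$ vanishes outside an interval of length $R$, that $K$ is even, and that all thresholds lie in $-L+\kappa\ZZ$, where $\kappa:=2L/K$. The substitution $v=(u+Lx)/\kappa$ turns the thresholds into integers between $0$ and $K$, and does not change the slopes of the $G_j$. Let $v_0$ be the linear interpolant on $h\ZZ$ of
\[
h\Big\lfloor\frac{u_0(x)+Lx}{\kappa h}\Big\rfloor.
\]
This changes $u_0$ by at most $CLh$. The slopes of $v_0$ lie in $\{0,\dots,K\}$, and their total variation is at most $K(R/h+3)$. For two schemes with $h/\tilde h$ an integer, Theorem \ref{T:two} therefore bounds the difference of the solutions by
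\begin{equation}\label{E:rescaled}
CLD\,|Z|\log^4\big(K(R/h+3)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $W=\bar W$, whose total variation is $N\delta$. Since $|H'|\le M$, both $u_h(0,t)$ and $u(0,t)$ depend only on the values of $u_0$ on $[-Nh,Nh]$. We may thus assume that $u_0'=0$ elsewhere, so that $R=2Nh$.

We compare $u_h$ with the scheme of mesh $\tilde h=h/r$, where $r$ is a positive integer. The latter makes $rN$ steps. Let $K:=2N+2$, and round all thresholds down to $-L+\kappa\ZZ$, keeping their signs. Each solution changes by at most $Nh\kappa\le Lh$. The rounded sequences are tables, with $Z$ given by the rounded points $z_0,\dots,z_k$.

Order the steps of the two schemes by time. Then $|j\delta-\tilde\jmath\tilde\delta|\le2\delta$ throughout. Between two nodes, the rounded $G_j$ has the slope that the original one has just to the left of the upper node. So Lemma \ref{L:disc} allows $D=Ckh\log(N+2)$, for every $r$. By \eqref{E:rescaled},
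\[
|u_h(0,t)-u_{\tilde h}(0,t)|\le CLk^2h\log^5(N+2).
\]
We conclude by letting $r\to\infty$ and using Lemma \ref{L:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Let $H_h$ be the interpolant. It satisfies \eqref{A:H} with at most $2k$ intervals, it admits the same $M$, and $\|H_h'-H'\|_\infty\le Ch$ on $[-L,L]$. The thresholds of $\hat u_h$ and $\hat u_{h/2}$ already lie on a common grid with $K\le4/h$ cells. Lemma \ref{L:disc} and the bound $|j|\delta\le\|W\|_\infty$ allow $D=Ch|\log h|$. Hence \eqref{E:rescaled} gives
\[
\|\hat u_h-\hat u_{h/2}\|_\infty\le Ch|\log h|^5
\]
for all $h\le1/2$, with $C$ as in the statement.

Now fix $h$, take $W=\bar W$, and sum this inequality over the meshes $2^{-r}h$. For a $C^1$ path, $\hat u_{2^{-r}h}\to u$, by Theorem \ref{T:main} and the stability of viscosity solutions under uniform convergence of the Hamiltonian. The result follows.
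\end{proof}

\subsection{Brownian paths}
Let $W$ be a Brownian motion in $\RR^m$, and let $N(\delta)$ be the number of successive displacements of size $\delta$ completed by time $T$. Then $N(\delta)\le\mcl N(\delta)\le N(\delta/2)$. The durations of these displacements are independent copies of $\delta^2\tau$, where $\tau$ is the exit time from the unit ball. Chebyshev's inequality and the Borel--Cantelli lemma give $\delta^2N(\delta)\to mT$ almost surely along $\delta=2^{-r}$. Since $\mcl N$ is monotone, almost surely
\begin{equation}\label{E:count}
mT/5\le\delta^2\mcl N(\delta)\le17mT\qquad\text{for all small }\delta.
\end{equation}
In particular, $r_W(h)$ is comparable to $(mT)^{1/4}h^{1/2}$ for small $h$.

\begin{proof}[Proof of Theorem \ref{T:BM}]
For an $\alpha$-H\"older path, $N=O(h^{-1/\alpha})$. For Brownian motion, \eqref{E:count} gives $\log(N+2)\le(2+o(1))|\log h|$ almost surely. The first two claims follow from Theorem \ref{T:main}.

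Let $H\in C^\infty$ and $s>0$. By Jackson's theorem, there are polynomials $P_k$ of degree at most $k+1$ with $\|H-P_k\|_{C^2([-L,L])}\le C_sk^{-s}$. They satisfy \eqref{A:H} with at most $k$ intervals, and with $M$ independent of $k$. Apply \eqref{E:stability} to the Hamiltonians $(H,P_k-H)$ and the paths $(W,0)$ and $(W,W)$. The solutions for $H$ and $P_k$ then differ by at most $C_s\|W\|_\infty k^{-s}$. It remains to take $k=\lceil h^{-\sigma/4}\rceil$ and $s=4/\sigma$.
\end{proof}

\section{Higher dimensions}\label{S:multi}

\subsection{The proof of Theorem \ref{T:multi}(a)}
After a cutoff, $H$ and its first two derivatives are bounded. Put $\delta:=2r_W(h)$, $\kappa:=h/\delta$ and $\eta:=h\kappa$. Let $t_{n+1}$ be the first time after $t_n$ at which $|W-W(t_n)|=\delta$. The number $N$ of these steps satisfies $N\eta\le\delta$.

\emph{Step 1: The scheme.} Let $V:=\{e_i-e_j:0\le i,j\le d\}$, where $e_0:=0$. For $A\subset\ZZ^d$, set
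\[
B_Av(x):=\max\Big\{v(x),\ \eta+\sup_{P\in A}\min_{z\in V}\big(v(x+hz)-\eta P\cdot z\big)\Big\}.
\]
Fix an integer $J>\delta\|H\|_\infty/\eta$. For $|\xi|\le\delta$, put $\vartheta(P):=\frac12+\xi\cdot H(\kappa P)/(2J\eta)\in[0,1]$.

The operator $S^\xi$ is defined as follows. For $j=0,\dots,2J-1$ in turn, split the set $\{\lfloor(j+1)\vartheta\rfloor>\lfloor j\vartheta\rfloor\}$ into its classes $A$ modulo $2\ZZ^d$, and apply each $B_A$. At the end, subtract $J\eta$. The indicator functions $\mathbf 1_A$ add up to $J+\lfloor\xi\cdot H(\kappa P)/\eta\rfloor$, and each partial sum is within $1$ of some $j\vartheta$. We take $S_n:=S^{W(t_n)-W(t_{n-1})}$.

\emph{Step 2: Discrete convexity.} A function $F:\ZZ^d\to\ZZ$ is \emph{$L^\natural$-convex} if
\[
F(P+a)+F(P+b)\ge F(P)+F(P+a+b)
\]
for all $P$ and all distinct $a,b\in\{e_1,\dots,e_d,-\sum_ie_i\}$. For superlinear $F$ of this kind, let $F^\bullet(X):=\max_P(P\cdot X-F(P))$ for $X\in\ZZ^d$. We use three facts from \cite[Theorems 6.26, 7.14 and 8.12]{M}:
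\begin{itemize}
\item $F^{\bullet\bullet}=F$;
\item a local minimum of $F$ minus an integer linear function, with respect to steps in $\pm\{0,1\}^d$, is global;
\item the same holds for $F^\bullet$, with respect to steps in $V$.
\end{itemize}
Write $\check v(x):=-v(-x)$ and $\check Sv:=(S\check v)^\vee$. In units where $h=\eta=1$, and for $A$ contained in one class modulo $2\ZZ^d$, we claim that
\begin{equation}\label{E:bump}
B_AF^\bullet\le(F-\mathbf 1_A)^\bullet\qquad\text{and}\qquad\check B_AF^\bullet\le(F+\mathbf 1_A)^\bullet.
\end{equation}

If $B_A$ changes $F^\bullet(X)$, it adds $1$, and $X$ is a local minimum of $F^\bullet-P\cdot(\cdot)$ for some $P\in A$. The minimum is global, so $F^\bullet(X)=P\cdot X-F(P)$. This gives the first inequality.

The second is trivial at $X$ unless all maximizers for $F^\bullet(X)$ lie in $A$. Let $P$ be one of them. For nonzero $a\in\pm\{0,1\}^d$, the point $P+a$ is not in $A$, so $F(P+a)-F(P)-a\cdot X\ge1$. Since $|a\cdot z|\le1$ for $z\in V$, the point $P$ is also a maximizer for every $F^\bullet(X-z)$. Hence $\check B_AF^\bullet(X)\le F^\bullet(X)-1$, which proves \eqref{E:bump}.

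\emph{Step 3: Comparison.} We use Hopf-type test functions, as in \cite{LS,S}. With $p_0:=0$, let
\[
Q(p):=\sum_{0\le i<j\le d}(p_i-p_j)^2,\qquad f:=C_0\delta(1+Q),
\]
and let $\Phi_\xi$ be the Legendre transform of $f-\xi\cdot H$. For large $C_0$, the function $f-\xi\cdot H$ is positive and uniformly convex whenever $|\xi|\le2\delta$.

Given $y\in\RR^d$, put $F(P):=\lfloor(f(\kappa P)+\kappa P\cdot y)/\eta\rfloor$. This is within $1$ of $C_0Q$ plus an affine function. The form $Q$ satisfies the inequality defining $L^\natural$-convexity with a margin of $2$, and the second differences of $j\vartheta$ are bounded by $C\|D^2H\|_\infty$. So, for large $C_0$, the function $F$ plus or minus any partial sum of the $\mathbf 1_A$ is $L^\natural$-convex. Since $D^2f\le C\delta$, we have $\Phi_0(hX-y)\le\eta F^\bullet(X)+C\eta$. Iterating \eqref{E:bump} gives, on $h\ZZ^d$,
\begin{equation}\label{E:cons}
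S^\xi\Phi_0(\cdot-y)\le\Phi_\xi(\cdot-y)+C\eta,\qquad\check S^\xi\Phi_0(\cdot-y)\le\Phi_{-\xi}(\cdot-y)+C\eta.
\end{equation}

For fixed $x$ and $\zeta$, the function $(y,t)\mapsto-\Phi_{\zeta-W(t)}(x-y)$ solves \eqref{E:eq} as long as $|\zeta-W(t)|\le2\delta$. It can be compared with $u$. For smooth paths this follows from the finite speed of propagation, and for general paths by approximation.

Let $u_n:=S_n\cdots S_1u_0$. Using \eqref{E:cons} and comparison with $\zeta=W(t_{n+1})$, we obtain by induction
\[
u_n(x)\le u(y,t_n)+\Phi_0(x-y)+\max_{|p|\le L}f+Cn\eta\qquad(x\in h\ZZ^d,\ y\in\RR^d).
\]
Compare once more, with $\zeta=W(t_n)$, and use $\Phi_\xi(0)\le0$. This gives $u_n\le u(\cdot,t)+C\delta$ for $t\in[t_n,t_{n+1}]$. The function $\check u$ solves \eqref{E:eq} with the path $-W$, so the second half of \eqref{E:cons} gives the opposite bound. \qed

\subsection{The proof of Theorem \ref{T:multi}(b)}
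Let $\epsilon\ge h$ bound the error. We only use data that depend on $x_1$ and $x_2$. By translation invariance, $S_n\cdots S_1$ maps $px_1+qx_2$ to $px_1+qx_2+G_n(p,q)$, and
\begin{equation}\label{E:affine}
|G_n(p,q)-W(t)pq|\le\epsilon\qquad\text{for }|p|,|q|\le1\text{ and }t\in[t_n,t_{n+1}].
\end{equation}

\emph{Step 1: The structure of $G_n$ on lines.} Fix $|q|\le1/2$. For the datum $|x_1|+qx_2$, the exact solution is $|x_1+qW(t)|+qx_2$, and the numerical solution has the form $v_n(x_1)+qx_2$. The convex function
\[
a_n(p):=\sup_{x_1\in h\ZZ}\big(px_1-v_n(x_1)\big)
\]
is within $2\epsilon$ of $-W(t_n)pq$ on $[-1,1]$. So on $[-1/2,1/2]$ it is piecewise linear, with slopes in $h\ZZ$ that vary by at most $16\epsilon$.

Apply $S_{n+1}$ to the inequality $v_n+qx_2\ge px_1+qx_2-a_n(p)$. It shows that $a_n+G_n$ is nonincreasing in $n$. Hence
\[
G_n(p,q)=-a_n(p)-e_n(p,q),\qquad0=e_0\le e_1\le\dots\le3\epsilon.
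\]
Exchanging the variables gives a similar decomposition on vertical lines, with remainders $e_n'$.

\emph{Step 2: A weak-type inequality.} Let $D_1$ and $D_2$ be the forward differences on $\ZZ^2$. For finitely supported $\rho$ and $\tau>0$,
\begin{equation}\label{E:weak}
\tau\,\#\{|D_1D_2\rho|\ge\tau\}\le C\sum\big(|D_1^2\rho|+|D_2^2\rho|\big).
\end{equation}
To see this, let $R$ be the tensor-product quadratic B-spline with coefficients $\rho$. The sum on the right bounds $\|\Delta R\|_{L^1}$, and $\partial_1\partial_2R$ is a translate of the bilinear interpolant of $D_1D_2\rho$. The modulus of a bilinear function on a unit square is at least half its maximum on a set of area $1/64$. So \eqref{E:weak} follows from the Calder\'on--Zygmund inequality $\tau|\{|\partial_1\partial_2R|\ge\tau\}|\le C\|\Delta R\|_{L^1}$; see \cite[Chapters II and III]{St}.

If $\rho$ is given only on $\Omega:=\{-I,\dots,I\}^2$, with $I\ge8$, multiply it by a smooth cutoff at scale $I$. On each row, $|D_1\rho|\le I^{-1}\max|\rho|+\sum_{\rm row}|D_1^2\rho|$, and likewise on columns. So \eqref{E:weak} holds with the count restricted to $\Omega':=\{|z|_\infty\le I/4\}$, provided that $C\max|\rho|$ is added to the right-hand side.

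\emph{Step 3: Counting.} Let $A$ be a large universal constant, and put $J:=\mcl N((A+4)\epsilon)$. By \eqref{E:affine}, $|W-W(t_n)|\le2\epsilon$ on $[t_n,t_{n+1}]$. So there are $J$ non-overlapping intervals $[t_n,t_{n'}]$ whose increments $\alpha:=W(t_{n'})-W(t_n)$ satisfy $|\alpha|\ge A\epsilon$.

Choose $s$ uniformly in $[s_0,2s_0]$, where $s_0:=h/(A\epsilon)$. Each increment satisfies $\dist(\alpha s/h,\ZZ)\ge1/4$ with probability at least $1/4$. Fix $s$ so that this holds for at least $J/4$ of the intervals, and take $I:=\lfloor1/(2s)\rfloor$. For one such interval, define on $\Omega$
\[
g(z):=(G_{n'}-G_n)(sz),\qquad\rho(z):=g(z)-\alpha s^2z_1z_2,
\]
and let
\[
\mcl E:=\sum_{z\in\Omega}(e_{n'}-e_n+e'_{n'}-e'_n)(sz).
\]
By \eqref{E:affine} and Step 1, $\max|\rho|+\sum(|D_1^2\rho|+|D_2^2\rho|)\le C(\epsilon+\mcl E)$.

Consider the unit square with lower left corner $z\in\Omega'$. Suppose that its horizontal sides, scaled by $s$, contain no corner of the corresponding functions $a_n$ and $a_{n'}$. Suppose also that $e_{n'}-e_n\le hs/16$ at its four scaled vertices. By Step 1, these conditions exclude at most $C(\epsilon+\mcl E)/(hs)$ points $z$. At the remaining points, $D_1D_2g$ is within $hs/8$ of $hs\ZZ$, and so $|D_1D_2\rho|\ge hs/8$.

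Step 2 now gives $\#\Omega'\le C(\epsilon+\mcl E)/(hs)$. Thus $A\epsilon/2\le h/s\le C(\epsilon+\mcl E)$, and $\mcl E\ge\epsilon$ if $A$ is large. Summing over the intervals, we find
\[
J\epsilon/4\le6\epsilon\,\#\Omega\le24\epsilon/s^2,
\]
so that $h^2J\le96A^2\epsilon^2$. Therefore $r_W(h)\le10A\epsilon$. \qed

\end{document}
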